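\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,a4wide,times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PL}[1]{\textsf{PL}_{\mathrm{#1}}}
\newcommand{\init}{\textsf{init}}
\newcommand{\final}{\textsf{final}}
\newcommand{\wn}{\textsf{wn}}
\newcommand{\coacc}{\textsf{coacc}}
\newcommand{\delay}{\mathrm{delay}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}

\title{A Pattern Logic for Automata with Matrix Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Filiot, Mazzocchi and Raskin introduced a logic for structural patterns in automata with outputs, and determined the complexity of model checking for finite automata, transducers and sum-automata. We prove the same bounds for a much larger logic. An output now consists of a word, integer counters and a rational matrix, and linear constraints on counters and lengths can be combined with polynomial disequalities on matrix entries. Model checking is \textsc{PSpace}-complete. For a fixed formula it is \textsc{NP}-complete, and \textsc{NLogSpace}-complete when the counters are written in unary, even if the matrices are singular and written in binary. We also show that every fixed disequality pattern can be checked in \textsc{PTime} on visibly pushdown transducers. As a consequence, the upper bound for functionality of ratio automata drops from \textsc{coNP} to \textsc{NLogSpace}. For visibly pushdown transducers, the bounds for $k$-valuedness ($k$ fixed) and for the two twinning properties that characterise streamability drop from \textsc{coNP} to \textsc{PTime}.
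\end{abstract}

\section{Introduction}

\paragraph{Motivations}
Many subclasses of automata are characterised by a forbidden pattern, that is, by a few paths whose inputs agree and whose outputs differ in some way. Functionality, $k$-valuedness and the twinning property are typical examples. The pattern logic of Filiot, Mazzocchi and Raskin~\cite{FMR18} turns such a characterisation into an algorithm. It has three instances, $\PL{NFA}$, $\PL{Trans}$ and $\PL{Sum}$, for finite automata, transducers and sum-automata. Model checking is \textsc{PSpace}-complete for each of them. For a fixed formula it is \textsc{NLogSpace}-complete for the first two. For the third it is \textsc{NP}-complete, and \textsc{NLogSpace}-complete with unary weights.

These algorithms work by counting. Two output words differ if their lengths differ or if they carry different letters at some position, and counters can detect both. There is no such direct description of a difference between two discounted sums, two ratios, or two elements of a free group. Counting is also expensive on nested words, where it has led to \textsc{coNP} upper bounds~\cite{FRRST18,FGRS19}. Discounted sums and nested words are both listed as future work in~\cite{FMR18}, which also asks about a predicate comparing two arbitrary delays.

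\paragraph{Contributions}
We define a logic $\PL{Mat}$ for automata with outputs in $\Gamma^*\times\Z^c\times\Q^{m\times m}$. It contains the three logics above, and it adds atoms $P\neq0$, where $P$ is any polynomial in the entries of the output matrices. Our main result (Theorem~\ref{thm:main}) is that this costs nothing: model checking remains \textsc{PSpace}-complete, \textsc{NP}-complete for a fixed formula, and \textsc{NLogSpace}-complete for a fixed formula and unary counters. This covers free groups, rational matrix groups, discounted sums, ratios and the comparison of delays. In particular, $k$-valuedness of ratio automata is in \textsc{NLogSpace} for fixed $k$, whereas the bound given in~\cite{FGR15} for $k=1$ is \textsc{coNP}.

The difficulty is to satisfy both kinds of constraint at once. Linear algebra shortens a word while keeping a polynomial nonzero, but it changes the counters. Removing cycles can preserve the counters, but it may make the polynomial vanish. We prove two bounds that handle both, over any field. Suppose that a weighted automaton of dimension $N$ is nonzero on some word on which $d$ counters, with updates bounded by $W$, sum to zero. Then there is such a word of length $(2dNW)^{O(d)}$ (Lemma~\ref{lem:short}). There is also one generated by a straight-line program of size polynomial in $N$, $d$ and $\log W$ (Lemma~\ref{lem:slp}).

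Our second result (Theorem~\ref{thm:vpt}) concerns visibly pushdown transducers, with outputs in a free monoid or a free group. Every fixed pattern whose output constraints are disequalities is decidable in \textsc{PTime}. This applies to $k$-valuedness for fixed $k$, and to the horizontal and matched twinning properties. The best earlier bounds we know of are \textsc{coNP} for $k$-valuedness with $k\geq2$~\cite{FRRST18} and \textsc{coNP} for both twinning properties~\cite{FGRS19}.

\paragraph{Related works}
The shape of the formulas, the product of paths and the detection of mismatches by counters come from~\cite{FMR18}; see also~\cite{FL15}. The journal version~\cite{FMR20} treats the same three monoids. As we recall it, it may already lower the \textsc{PTime} bound of~\cite{FMR18} for sum-automata with disequalities to \textsc{NLogSpace}, and we claim no novelty for that special case. Functionality and $k$-valuedness over groups are studied in~\cite{FGR15,FGR14}, without counter constraints. Ait El Manssour, Naraghi, Shirmohammadi and Worrell~\cite{ANSW} compute the Zariski closure of the matrices along the runs of a one-counter automaton. They obtain all polynomial relations, for one nonnegative counter, while we test a given polynomial, for any number of integer counters.

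Several of our tools are borrowed. Rank arguments for weighted automata go back to Sch\"utzenberger~\cite{Sch61}. The linearisation of polynomials of bounded degree is used in~\cite{MS04}, the encoding of free-group outputs by matrices in~\cite{SMK18}, and evaluation modulo small primes in~\cite{LZ77}. Necklace splitting was applied to words of weight zero in~\cite{Ho18,GMS22}, to show that they form a multiple context-free language. Lemma~\ref{lem:letters} is a weighted version of the pigeonhole argument of Eisenbrand and Shmonin~\cite{ES06}. Lemma~\ref{lem:test} follows the idea of polynomial test sets for context-free languages~\cite{KPR95,Pla94}. Those test sets preserve an equality between two morphisms, while $k$-valuedness requires a disjunction of equalities.

\section{Automata with Matrix Outputs}

An \emph{automaton with outputs} in a monoid $\mathbb{M}$ is a tuple $A=\langle Q,I,F,\Delta,\gamma\rangle$. Here $Q$ is a finite set of states, $I,F\subseteq Q$ are the initial and final states, $\Delta\subseteq Q\times(\Lambda\cup\{\varepsilon\})\times Q$ is the set of transitions over the input alphabet $\Lambda$, and $\gamma\colon\Delta\to\mathbb{M}$. A \emph{path} is a start state followed by a possibly empty sequence of consecutive transitions. We write $\pi\colon p\xrightarrow{u\mid v}q$ if $\pi$ leads from $p$ to $q$ and reads $u$, and the product of the outputs of its transitions is $v$.

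We work with the monoid
$$\mathbb{M}=\Gamma^*\times\Z^c\times\Q^{m\times m},$$
under concatenation, addition and matrix product. An output $v$ has a \emph{word} $\bar v$, \emph{counters} $v[1],\dots,v[c]$, and a \emph{matrix} with entries $v[i,j]$. Any of the three parts may be absent. Counters are written in binary unless stated otherwise. The matrix of a transition is given as a product of one or more matrices whose entries are fractions written in binary. We denote by $|A|\geq 2$ the size of this description.

A function $f\colon\Sigma^*\to\K$ into a field is a \emph{series of dimension $N$} if $f(w)=\alpha\mu(w)\beta$ for a morphism $\mu\colon\Sigma^*\to\K^{N\times N}$, a row vector $\alpha$ and a column vector $\beta$. These are the functions computed by $\K$-weighted automata with $N$ states. A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per nonterminal. It generates a single word.

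\section{A Pattern Logic for Matrix Outputs}

\begin{definition}
A formula of $\PL{Mat}$ specifies $c$ and $m$ in unary, and has the form
$$\varphi\ =\ \exists\pi_1\colon p_1\xrightarrow{u_1\mid v_1}q_1,\ \dots,\ \exists\pi_n\colon p_n\xrightarrow{u_n\mid v_n}q_n,\ \C .$$
The $\pi_i$ are pairwise distinct, and so are the $v_i$. The constraint $\C$ is a Boolean combination of the following atoms over the variables of the prefix:
$$\begin{array}{l@{\qquad}l}
\text{Input constraints} & u\sqsubseteq u'\ \mid\ u\in R\\
\text{State and path constraints} & \init(q)\ \mid\ \final(q)\ \mid\ q=q'\ \mid\ \pi=\pi'\\
\text{Word constraints} & t\in R\ \mid\ t\not\sqsubseteq t'\\
\text{Linear constraints} & a_1x_1+\dots+a_sx_s\geq b\\
\text{Algebraic constraints} & P\neq0
\end{array}$$
Here $\sqsubseteq$ is the prefix order, $R$ is given by an NFA, and $t,t'$ are concatenations of words $\bar v_i$. Each $x_l$ is a length $|u_i|$, a length $|\bar v_i|$ or a counter $v_i[j]$, and the integers $a_l,b$ are written in binary. The polynomial $P$ is given by an arithmetic circuit with gates $+,-,\times$, whose inputs are $0$, $1$ and the entries $v_i[j,j']$. The atoms $t\not\sqsubseteq t'$ and $P\neq0$ are \emph{restricted}: they occur only under an even number of negations.
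\end{definition}

We write $A\models\varphi$ if $A$ has paths that match the prefix and satisfy $\C$. The \emph{model-checking problem} asks whether $A\models\varphi$. The size $|\varphi|$ includes the NFA and the circuits.

The logics $\PL{NFA}$, $\PL{Trans}$ and $\PL{Sum}$ are fragments of $\PL{Mat}$ without matrices. Indeed, comparisons of lengths and of sums are linear constraints, and a repeated output variable of $\PL{Sum}$ can be replaced by an equality of counters. The restriction on negations is necessary, because equality of output words makes model checking undecidable~\cite{FMR18}, and words can be encoded by matrices.

\begin{example}\label{ex:dsum}
Give a transition with reward $x$ the matrix $\left(\begin{smallmatrix}\lambda&x\\0&1\end{smallmatrix}\right)$, and let one counter record its cost. On a path with rewards $x_0,x_1,\dots$, the entry $v[1,2]$ is the discounted sum $\sum_i\lambda^ix_i$. The formula
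$$\exists\pi_1\colon p_1\xrightarrow{u\mid v_1}q_1,\ \exists\pi_2\colon p_2\xrightarrow{u\mid v_2}q_2,\ \bigwedge_{i=1,2}\big(\init(p_i)\wedge\final(q_i)\big)\wedge v_1[1]=v_2[1]\wedge v_1[1,2]-v_2[1,2]\neq0$$
says that some input has two accepting paths with equal costs and different discounted rewards.
\end{example}

\section{Model-Checking Problem}

\begin{theorem}\label{thm:main}
The model-checking problem for $\PL{Mat}$ is \textsc{PSpace}-complete. For every fixed formula it is in \textsc{NP}, and it is in \textsc{NLogSpace} if the counters are absent or written in unary. Each of the last two bounds is tight for some fixed formula.
\end{theorem}

We first prove the two bounds on witnesses announced in the introduction. We then reduce model checking to the search for a witness in a graph, and carry out this search modulo a prime.

\paragraph{Small witnesses}
Let $f\colon\Sigma^*\to\K$ be a series of dimension $N$ over any field. Let $z\colon\Sigma^*\to\Z^d$ be a morphism that maps letters into $[-W,W]^d$, where $d,W\geq1$ are integers. We call $z(w)$ the \emph{weight} of $w$. A \emph{witness} is a word $w$ with $z(w)=0$ and $f(w)\neq0$.

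For tuples of words $x=(x_0,\dots,x_r)$ and $y=(y_1,\dots,y_r)$, let $x[y]=x_0y_1x_1\cdots y_rx_r$. An \emph{$r$-cut} of $w$ is a pair $(x,y)$ with $w=x[y]$. Its \emph{size}, \emph{weight} and \emph{Parikh vector} are the length, weight and vector of letter counts of $y_1\cdots y_r$.

\begin{lemma}\label{lem:rank}
Let $(x^1,y^1),\dots,(x^h,y^h)$ be $r$-cuts of a word $w$ with $f(w)\neq0$. If $f(x^i[y^j])=0$ for all $j<i$, then $h\leq N^{2r}$.
\end{lemma}

\begin{proof}
For fixed $x$, the value $f(x[y])$ is multilinear in $\mu(y_1),\dots,\mu(y_r)$. It is thus a linear function of $\mu(y_1)\otimes\dots\otimes\mu(y_r)$, which lies in a space of dimension $N^{2r}$. So the matrix $(f(x^i[y^j]))_{i,j}$ has rank at most $N^{2r}$. This matrix is triangular with nonzero diagonal, so its rank is $h$.\qed
\end{proof}

To apply this lemma we need many cuts of the same weight. They are provided by the following theorem of Stromquist and Woodall~\cite{SW85}: \emph{given $r$ non-atomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $r$ subintervals has measure $\theta$ for each of them.}

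\begin{lemma}\label{lem:short}
Let $r=d+1$. If there is a witness, there is one of length less than $2r(4rW+1)^dN^{2r}$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest witness, and assume that its length $L$ is positive. Consider $r$-cuts $(x^i,y^i)$ of $w$ with a common weight and strictly increasing sizes. For $j<i$, the word $x^i[y^j]$ has weight zero and is shorter than $w$, so $f$ vanishes on it. By Lemma~\ref{lem:rank}, the $r$-cuts of any given weight have at most $N^{2r}$ different sizes.

Identify the $j$th letter of $w$ with the interval $[j-1,j)$. Let $\lambda$ be the Lebesgue measure on $[0,L]$. For $1\leq l\leq d$, let $\zeta_l$ be the signed measure whose density on each letter is the $l$th coordinate of its weight. As $z(w)=0$, the $r$ measures
$$\frac{\lambda}{L}\qquad\text{and}\qquad\frac1L\Big(\lambda+\frac{\zeta_l}{2W}\Big)\quad(1\leq l\leq d)$$
are non-atomic probability measures. For each integer $\tau\in[0,L]$, the theorem with $\theta=\tau/L$ gives a union $U$ of $r$ disjoint, possibly empty, intervals with $\lambda(U)=\tau$ and $\zeta_l(U)=0$ for all $l$.

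Round all endpoints down to integers. This gives an $r$-cut of $w$ whose size differs from $\tau$ by less than $r$, and whose weight lies in $[-2rW,2rW]^d$. Cuts with such weights have at most $(4rW+1)^dN^{2r}$ different sizes, and each size arises from fewer than $2r$ values of $\tau$. Hence $L+1\leq2r(4rW+1)^dN^{2r}$.\qed
\end{proof}

With binary weights this length is exponential, so we also need to compress witnesses. The main step is to reduce the number of distinct letters.

\begin{lemma}\label{lem:letters}
Let $r\geq1$ be an integer with $2^r>(2rW+1)^d$. If there is a witness of length $L$, there is one of length $L$ with fewer than $2rN^2$ distinct letters. One can take $r=O(d\log(2dW))$.
\end{lemma}

\begin{proof}
Order $\Z^\Sigma$ lexicographically. This order is total and invariant under translation. Among the witnesses of length $L$, take $w$ with the least Parikh vector. Suppose that $2rN^2$ positions of $w$ carry pairwise distinct letters. Each choice of $r$ of these positions defines an $r$-cut in which $y_1,\dots,y_r$ are the chosen letters. These cuts have pairwise distinct Parikh vectors, their weights lie in $[-rW,rW]^d$, and their number is
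$$\binom{2rN^2}{r}\ \geq\ (2N^2)^r\ >\ (2rW+1)^dN^{2r}.$$
So more than $N^{2r}$ of them have the same weight. List those by increasing Parikh vector. For $j<i$, the word $x^i[y^j]$ has length $L$, weight zero, and a smaller Parikh vector than $w$. Thus $f$ vanishes on it, which contradicts Lemma~\ref{lem:rank}.\qed
\end{proof}

\begin{lemma}\label{lem:slp}
Let $L\geq2$. If there is a witness of length at most $L$, then some witness of length at most $2L$ is generated by an SLP of size $O(N^2d\log(dWL)\log L)$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be $\Sigma$ together with a padding letter, which has the identity matrix and weight zero. Pad the witness to a word $w_0$ of length $2^h$, where $h=\lceil\log_2L\rceil$.

For $i=1,\dots,h$, we construct an alphabet $\Sigma_i\subseteq\Sigma_{i-1}^2$ and a witness $w_i\in\Sigma_i^*$ of length $2^{h-i}$. A letter $(a,b)$ is given the matrix $\mu(a)\mu(b)$ and the weight $z(a)+z(b)$. The dimension therefore remains $N$, and all letter weights are bounded by $2LW$. Grouping the letters of $w_{i-1}$ in consecutive pairs gives a witness over $\Sigma_{i-1}^2$. Lemma~\ref{lem:letters} replaces it by a witness $w_i$ of the same length with $O(N^2d\log(dWL))$ distinct letters. Let $\Sigma_i$ be the set of these letters.

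The word $w_h$ is a single letter. Take it as start symbol, with the rules $(a,b)\to ab$ for $(a,b)\in\Sigma_1\cup\dots\cup\Sigma_h$, and erase the padding letter. This SLP generates a witness over $\Sigma$ of length at most $2^h\leq2L$.\qed
\end{proof}

\paragraph{From formulas to graphs}
Fix $A$ and $\varphi$. We write $\poly$ for any quantity bounded by a polynomial in $|\varphi|$. Let $W_A$ be the maximum of $|A|$ and of the absolute values of the counters in $A$.

An \emph{instance} consists of a finite directed multigraph with two vertices $\src\neq\tgt$, and of a circuit $P$ in the entries of $n$ matrices. Every edge $e$ has a weight $z(e)\in\Z^d$ and an $n$-tuple $M(e)$ of matrices, each of which is the identity or the matrix of a transition of $A$. Along a walk, weights are added and tuples are multiplied componentwise. A \emph{solution} is a walk $w$ from $\src$ to $\tgt$ with $z(w)=0$ and $P(M(w))\neq0$.

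\begin{lemma}\label{lem:graph}
There is a family of instances such that $A\models\varphi$ iff one of them has a solution. The number $d$ and the size of $P$ are at most $\poly$, and the weights are bounded by $2^{\poly}W_A$. Instances, vertices and edges have names of $\poly\cdot\log|A|$ bits. In space $\poly\cdot\log W_A$, one can recognise these names and compute $P$, as well as the endpoints, the weight and the transitions attached to an edge.
\end{lemma}

\begin{proof}
Rename repeated input variables, and express their equality with $\sqsubseteq$.

\emph{Choices.} An instance is determined by three choices.
\begin{enumerate}
\item A state for every state variable.
\item A truth value for every atom, such that $\C$ evaluates to true and the state atoms agree with the first choice.
\item A reason for every atom $t\not\sqsubseteq t'$ set to true. One possible reason is $|t|>|t'|$. The others consist of factorisations $t=t_1\bar vt_2$ and $t'=t'_1\bar v't'_2$, and of letters $a\neq a'$. Such a reason holds if $\bar v$ and $\bar v'$ have positions $j$ and $j'$, called \emph{marks}, that carry $a$ and $a'$ and satisfy $|t_1|+j=|t'_1|+j'$.
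\end{enumerate}
We require of the paths that the unrestricted atoms have their chosen values, and that the restricted atoms set to true hold, for the chosen reasons. Since $\C$ is monotone in the restricted atoms, $A\models\varphi$ iff these requirements can be met for some choices. Let $P$ be the product of the polynomials of the algebraic atoms set to true, the empty product being $1$.

\emph{Steps.} A \emph{step} is a tuple $(\delta_1,\dots,\delta_n)\in(\Delta\cup\{\bot\})^n$ with at least one transition, where $\bot$ means that the path does not move. Either all its transitions read $\varepsilon$ (a \emph{silent} step), or all read letters (a \emph{reading} step). We impose two rules. A path that does not move in a silent step does not move before the next reading step. A path that does not move in a reading step never moves again.

Every tuple of paths can be scheduled according to these rules: run the initial blocks of $\varepsilon$-transitions in parallel, then read the first letters, and so on. Conversely, in every such schedule, a path reads its $j$th letter in the $j$th reading step, and performs each block of $\varepsilon$-transitions as early as possible. Hence $\pi_i=\pi_j$ iff the start states agree and $\delta_i=\delta_j$ in every step. Likewise, $u_i\sqsubseteq u_j$ iff $\delta_j$ reads the same letter as $\delta_i$ in every reading step with $\delta_i\neq\bot$.

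\emph{Vertices and edges.} A vertex stores:
\begin{itemize}
\item the current state of each path, and two bits per path to enforce the rules;
\item for each atom $\pi=\pi'$ or $u\sqsubseteq u'$, whether a violation has been seen;
\item for each NFA of $\varphi$ and each $u_i$ or $\bar v_i$, the Boolean transition matrix of the part of this word produced so far;
\item for each mark, whether it has been placed.
\end{itemize}
The vertex $\src$ describes the empty paths at the chosen start states. An edge performs a step and updates this information. It may also place marks that are not yet placed, each at a position that carries the required letter in the word of the relevant transition. Its tuple $M(e)$ lists the matrices of the $\delta_i$, with the identity for $\bot$.

A vertex is \emph{accepting} if the paths are in the chosen end states, all marks are placed, and the prefix, path and membership atoms of the unrestricted kind have their chosen values. The value of $t\in R$ is obtained by multiplying the stored Boolean matrices.

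\emph{Weights.} Lengths and counters are sums of contributions of edges. So is the position of a mark: an edge contributes the length of the relevant output before the mark is placed, the chosen position when it is placed, and zero afterwards. The negation of a linear inequality over $\Z$ is again such an inequality. The remaining requirements, other than $P\neq0$, thus form a system $\sum_ez(e)\geq b$ of $d\leq\poly$ inequalities, where the sum is taken along the walk. We ensure $d\geq1$ by adding $0\geq0$.

Add a new vertex $\tgt$, an edge of weight $-b$ from every accepting vertex to $\tgt$, and $d$ loops at $\tgt$ whose weights are the negated unit vectors. These edges carry identity matrices. A walk from $\src$ to an accepting vertex satisfies the system iff it extends, by these edges, to a walk to $\tgt$ of weight zero. The bounds on sizes and space follow from the description.\qed
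\end{proof}

\begin{lemma}\label{lem:linear}
Let $P$ be a rational polynomial of degree at most $\eta$ in the entries of $n$ matrices of size $m\times m$. There are $D\leq(\eta+1)^{nm^2}$, a monoid morphism $\rho\colon(\Q^{m\times m})^n\to\Q^{D\times D}$ and vectors $\alpha,\beta$ such that $P(M)=\alpha\rho(M)\beta$ for all $M$.
\end{lemma}

\begin{proof}
Let $\rho(M)$ act on the space of polynomials of degree at most $\eta$ by $(\rho(M)S)(X)=S(XM)$. This action is linear, and $\rho(M)\rho(M')=\rho(MM')$. Take $\beta=P$, and let $\alpha$ be evaluation at the tuple of identity matrices.\qed
\end{proof}

\paragraph{The algorithms}
We can now prove the main theorem.

\begin{proof}[of Theorem~\ref{thm:main}]
Consider an instance from Lemma~\ref{lem:graph}, with vertex set $V$. Its circuit has degree at most $2^{\poly}$, so Lemma~\ref{lem:linear} gives $D\leq2^{\poly}$. For an edge $e$ from $x$ to $y$, let $\mu(e)=E_{xy}\otimes\rho(M(e))$, where $E_{xy}$ is the $V\times V$ matrix unit. This defines a series $f$ on the alphabet of edges, of dimension $N=|V|D\leq|A|^{\poly}$. Its value is $P(M(w))$ if $w$ is a walk from $\src$ to $\tgt$, and $0$ otherwise. The witnesses for $f$ and $z$ are exactly the solutions. By Lemma~\ref{lem:short}, if there is a solution then there is one of length at most $L=W_A^{\poly}$.

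\emph{Reduction modulo a prime.} Let $\kappa\leq2^{|A|}$ be the product of all denominators in the description of $A$. Let $w$ be a walk of length at most $2L$. Each component of $M(w)$ is a product of at most $2L|A|$ matrices from this description. After clearing denominators with $\kappa$, we see that its entries are fractions whose numerators and denominators have at most $L|A|^2\poly$ bits. A gate of $P$ at most doubles the number of bits and adds one. So the numerator of $P(M(w))$ has at most $B=W_A^{\poly}$ bits.

If this numerator is nonzero, then one of the first $B+|A|+1$ primes divides neither it nor $\kappa$. This prime has $\poly\cdot\log W_A$ bits. For every prime $p\nmid\kappa$, reduction modulo $p$ is a ring morphism on $\Z[1/\kappa]$. Therefore $P(M(w))\neq0$ iff $P(M(w))\not\equiv0\pmod p$ for some prime $p\nmid\kappa$ of that size. The ``if'' direction holds for walks of any length.

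\emph{Space bounds.} Guess an instance and a prime $p$ of that size dividing no denominator of $A$. Then guess a walk of length at most $L$, edge by edge. Store only the current vertex, the length, the weight, and the $n$ matrices modulo $p$. The binary numbers in $A$ are reduced modulo $p$ as they are read. Accept at $\tgt$ if the weight is zero and $P$ is nonzero modulo $p$. This uses nondeterministic space $\poly\cdot\log W_A$. As $\log W_A=O(|A|)$, the problem is in \textsc{PSpace} by Savitch's theorem. If the counters are unary or absent, then $W_A=|A|$, and for a fixed formula the space is $O(\log|A|)$.

\emph{The \textsc{NP} bound.} For a fixed formula, $d$ is bounded by a constant, while $N$, $\log W_A$ and $\log L$ are polynomial in $|A|$. By Lemma~\ref{lem:slp}, if there is a solution then one of length at most $2L$ has an SLP of polynomial size. Guess the instance, this SLP (with right-hand sides of length at most two) and the prime. Going through the rules bottom-up, check that each nonterminal generates a walk, and compute its endpoints, its weight and its matrices modulo $p$. Then apply the acceptance test above. This takes polynomial time.

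\emph{Lower bounds.} These already hold without matrices~\cite{FMR18}. Intersection of DFA gives \textsc{PSpace}-hardness. Asking for an accepting path gives \textsc{NLogSpace}-hardness. Asking for an accepting path with $v[1]=0$ gives \textsc{NP}-hardness, by reduction from subset sum.\qed
\end{proof}

\section{A pattern logic for group and weighted automata}\label{sec:groups}

\begin{definition}
The logic $\PL{Grp}$ is interpreted over automata whose matrices are invertible. It extends $\PL{Mat}$ with restricted atoms $g\neq g'$, where $g$ and $g'$ are products of the matrices of the $v_i$ and of their inverses.
\end{definition}

This includes outputs in the free group $F(\Gamma)$, written as words over $\Gamma\cup\Gamma^{-1}$. Indeed, the matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. Sending the $i$th letter of $\Gamma$ to $b^iab^{-i}$ therefore embeds $F(\Gamma)$ in $\mathrm{SL}_2(\Z)$. Since the matrix of a transition may be given as a product, this translation takes logarithmic space.

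Recall that $\delay(v,w)$ is the pair $(v',w')$ left after removing the longest common prefix of the words $v$ and $w$. The reduced form of $v^{-1}w$ in $F(\Gamma)$ is $v'^{-1}w'$, and it determines $(v',w')$. Hence
\begin{equation}\label{eq:delay}
\delay(v_1,v_2)\neq\delay(v_3,v_4)\quad\Longleftrightarrow\quad v_1^{-1}v_2\neq v_3^{-1}v_4 .
\end{equation}

An automaton is \emph{$k$-valued} if the accepting paths on each input have at most $k$ different values. In a \emph{discounted-sum automaton}, the value of a path is the sum in Example~\ref{ex:dsum}, for a rational $\lambda\in(0,1)$. In a \emph{ratio automaton}, every transition has a reward and a positive cost, and the value of a nonempty path is its total reward divided by its total cost~\cite{FGR15}. All these numbers are written in binary.

\begin{theorem}\label{thm:express}
Fix $k$ and $m$. For sum-automata, discounted-sum automata, ratio automata, and automata with outputs in $F(\Gamma)$ or $\Q^{m\times m}$, failure of $k$-valuedness reduces in logarithmic space to model checking a fixed formula of $\PL{Mat}$ or $\PL{Grp}$ without counters.
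\end{theorem}

\begin{proof}
The formula asks for $k+1$ accepting paths on the same input with pairwise different values. For $F(\Gamma)$ we use the atoms $v_i\neq v_j$, and for matrices a disjunction over the entries. For discounted sums we use Example~\ref{ex:dsum}, and for sums the same matrices with $\lambda=1$. For ratios, a transition with reward $x$ and cost $y$ is given the $3\times3$ matrix $\mathrm{Id}+xE_{12}+yE_{13}$. The total reward and cost of a path are then $v[1,2]$ and $v[1,3]$. Two ratios differ iff $v_i[1,2]\,v_j[1,3]-v_j[1,2]\,v_i[1,3]\neq0$.\qed
\end{proof}

\begin{theorem}\label{thm:groups}
The complexity bounds of Theorem~\ref{thm:main} hold for $\PL{Grp}$.
\end{theorem}

\begin{proof}
Replace every matrix $X$ in $A$ by the block-diagonal matrix with blocks $X$ and $(X^{-1})^{\top}$. This map is a morphism. It is computable in polynomial time, and in logarithmic space for fixed $m$. The entries of the outputs and of their inverses are now all available to algebraic constraints. Replace $g\neq g'$ by $P\neq0$, where $P$ is the sum of the squares of the entries of $g-g'$. This polynomial has a circuit of polynomial size, so Theorem~\ref{thm:main} applies.\qed
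\end{proof}

\begin{corollary}[of Theorems~\ref{thm:main}, \ref{thm:express} and~\ref{thm:groups}]
For fixed $k$, $k$-valuedness is in \textsc{NLogSpace} for all the models of Theorem~\ref{thm:express}. Moreover, disequality of delays can be added to $\PL{Trans}$ as a restricted atom without changing the complexity of model checking.
\end{corollary}

The first statement uses the closure of \textsc{NLogSpace} under complement. For the second, give each transition the image of its output word in $\mathrm{SL}_2(\Z)$ as its matrix, and use~\eqref{eq:delay}.

\section{A pattern logic for visibly pushdown transducers}

The input alphabet of a \emph{visibly pushdown transducer} (VPT) is partitioned into calls, returns and internal letters. Each transition reads one letter and outputs a word. It pushes a stack symbol on a call, pops one on a return, and leaves the stack unchanged on an internal letter. We allow outputs in $F(\Gamma)$, of which ordinary output words are a special case. Accepting paths go from an initial state to a final state, with the empty stack at both ends. A configuration is \emph{co-accessible} if it can reach a final state with the empty stack. A word is \emph{well-nested} if all its calls and returns are matched within it.

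\begin{definition}
A formula of $\PL{VPT}$ quantifies existentially over $n$ paths that start with the empty stack and read a common word $u_1\cdots u_\ell$:
$$\pi_i\colon q_{i,0}\xrightarrow{u_1\mid v_{i,1}}q_{i,1}\ \cdots\ \xrightarrow{u_\ell\mid v_{i,\ell}}q_{i,\ell}\qquad(1\leq i\leq n).$$
Only state variables may be repeated, apart from the shared factors $u_1,\dots,u_\ell$. The constraint is a Boolean combination of state and path constraints and of the following atoms:
\begin{itemize}
\item $u_j\in R$, and $\wn(a,b)$, which says that $u_a\cdots u_b$ is well-nested;
\item the restricted atoms $\coacc(\pi_i)$, which say that $\pi_i$ ends in a co-accessible configuration;
\item the restricted atoms $g\neq g'$, where $g,g'$ are products in $F(\Gamma)$ of the $v_{i,j}$ and their inverses.
\end{itemize}
\end{definition}

It is shown in~\cite{FGRS19} that a functional VPT can be evaluated in streaming with memory bounded in terms of the height of the input iff it has the \emph{horizontal twinning property}. It can be evaluated with memory bounded in terms of the current height iff it has the \emph{matched twinning property}. We recall both properties in the next proof.

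\begin{theorem}\label{thm:vptexpress}
Failure of $k$-valuedness (for fixed $k$), of the horizontal twinning property and of the matched twinning property are each expressed by a fixed formula of $\PL{VPT}$.
\end{theorem}

\begin{proof}
For $k$-valuedness, take $\ell=1$, and ask for $\wn(1,1)$ and for $k+1$ paths from initial to final states with pairwise different outputs.

A violation of either twinning property consists of two paths on a common input, from initial to co-accessible configurations. Write $v_j$ and $w_j$ for their outputs on $u_j$. In the horizontal case $\ell=2$, each path satisfies $q_{i,1}=q_{i,2}$, the factor $u_2$ is well-nested, and $\delay(v_1,w_1)\neq\delay(v_1v_2,w_1w_2)$. In the matched case $\ell=4$, each path satisfies $q_{i,1}=q_{i,2}$ and $q_{i,3}=q_{i,4}$, the words $u_3$ and $u_2u_3u_4$ are well-nested, and
$$\delay(v_1v_3,w_1w_3)\neq\delay(v_1v_2v_3v_4,w_1w_2w_3w_4).$$
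By~\eqref{eq:delay}, these are constraints of $\PL{VPT}$.\qed
\end{proof}

\begin{theorem}\label{thm:vpt}
For every fixed formula of $\PL{VPT}$, model checking is in \textsc{PTime}. It is \textsc{PTime}-complete for some fixed formula.
\end{theorem}

Witnesses may now be exponentially long. The argument above would then have to guess a prime with polynomially many bits. Instead, we use the invertibility of the outputs to compute a small set of candidate witnesses that does not depend on the outputs at all.

\begin{lemma}\label{lem:exchange}
Let $A_1,\dots,A_h,B_1,\dots,B_h$ be invertible linear maps on a space of dimension $h$. Let $\lambda$ be a linear form and $\xi$ a vector with $\lambda A_1\cdots A_h\xi\neq0$. Then one can replace $A_j$ by $B_j$ for a nonempty set of indices $j$ so that the value remains nonzero.
\end{lemma}

\begin{proof}
Let $V_j$ be the span of the forms $\lambda C_1\cdots C_j$ with $C_i\in\{A_i,B_i\}$. Then $V_{j-1}B_j\subseteq V_j$, and $V_{j-1}B_j$ has the same dimension as $V_{j-1}$. So $1=\dim V_0\leq\dots\leq\dim V_h\leq h$. Two consecutive dimensions are equal, and therefore $V_j=V_{j-1}B_j$ for some $j$. Thus $\lambda A_1\cdots A_j$ is a linear combination of forms $\lambda C_1\cdots C_{j-1}B_j$. One of these forms is nonzero on $A_{j+1}\cdots A_h\xi$.\qed
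\end{proof}

\begin{lemma}\label{lem:test}
Fix $D$. From a context-free grammar $G$, one can compute in polynomial time a list of SLPs for a set $T\subseteq L(G)$ with the following property. For every morphism $\rho$ from words to $\mathrm{GL}_D(\Q)$ and every linear form $\lambda$ on $\Q^{D\times D}$, if $\lambda\circ\rho$ vanishes on $T$, then it vanishes on $L(G)$.
\end{lemma}

\begin{proof}
We may assume that $L(G)\neq\varnothing$, that all rules have the form $X\to YZ$, $X\to a$ or $X\to\varepsilon$, and that every nonterminal derives a terminal word. Fix one such word for each nonterminal. The usual emptiness test provides SLPs of polynomial size for these words.

Suppose that $X\Rightarrow^*xYy$ for some terminal words $x,y$. Follow a shortest chain of rules from $X$ to $Y$, and expand all nonterminals off this chain into their fixed words. This gives SLPs of polynomial size for words $x_{XY},y_{XY}$ with $X\Rightarrow^*x_{XY}Yy_{XY}$. For each such pair $(X,Y)$, add the \emph{shortcut} rule $X\to x_{XY}Yy_{XY}$. Shortcuts do not change what can be derived.

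Let $h=D^2$. Let $T$ consist of the yields of the derivation trees, in the extended grammar, that have at most $2h$ rule applications on every branch. Such a tree has fewer than $2^{2h}$ rule applications, which is a constant. So there are polynomially many such trees, and each gives an SLP of polynomial size.

Suppose that $\lambda(\rho(w))\neq0$ for some $w\in L(G)$. Choose such a word and a derivation tree for it with the fewest rule applications. We claim that $w\in T$. Otherwise some branch starts with nonterminals $X_0,\dots,X_{2h}$, where $X_0$ is the root. For $1\leq j\leq h$, the part of the tree between $X_{2j-2}$ and $X_{2j}$ is a derivation $X_{2j-2}\Rightarrow^*x_jX_{2j}y_j$ with at least two rule applications. Let $X_{2j-2}\to x'_jX_{2j}y'_j$ be the corresponding shortcut. Define invertible linear maps on $\Q^{D\times D}$ by
$$A_j(Z)=\rho(x_j)Z\rho(y_j),\qquad B_j(Z)=\rho(x'_j)Z\rho(y'_j).$$
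Then $\rho(w)=A_1\cdots A_h\xi$, where $\xi$ is the image of the word derived from $X_{2h}$. By Lemma~\ref{lem:exchange}, we can replace a nonempty set of these parts by their shortcuts and keep the value nonzero. The new tree has fewer rule applications, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vpt}]
As in Lemma~\ref{lem:graph}, choose states for the state variables and truth values for the atoms. There are polynomially many choices, and we try them all. Encode a tuple of paths by a word over $\Theta=\Delta^n\times\{1,\dots,\ell\}$. Each letter lists the $n$ transitions taken at an input position and the index of the factor containing that position. Each output $v_{i,j}$ is the image of this code under a morphism $\Theta^*\to F(\Gamma)$.

\emph{The grammar.} The codes that meet all requirements except the disequalities $g\neq g'$ are accepted by a pushdown automaton of polynomial size. It simulates the $n$ paths, which push and pop simultaneously, with a stack of $n$-tuples. Its finite control checks the states at the boundaries of the factors, and evaluates the path and membership atoms. After the input, it empties its stack by $\varepsilon$-moves, which we regard as a factor of index $\ell+1$.

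Each stack symbol is tagged with the index of the factor in which it was pushed. The control records the set of pairs $(j,j')$ such that some symbol pushed in factor $j$ is popped in factor $j'$. Then $\wn(a,b)$ holds iff no recorded pair has exactly one component in $[a,b]$.

The co-accessible configurations are recognised by an NFA that reads the stack from the top and is computable in polynomial time~\cite{BEM97}. While emptying its stack, the pushdown automaton runs one copy of this NFA for each atom $\coacc(\pi_i)$ set to true. We convert the pushdown automaton into a grammar $G$ in polynomial time.

\emph{The disequalities.} Embed $F(\Gamma)$ in $\mathrm{SL}_2(\Z)$ as in Section~\ref{sec:groups}. Let $P$ be the product, over the atoms $g\neq g'$ set to true, of the sum of the squares of the entries of $g-g'$. Inversion in $\mathrm{SL}_2$ is linear in the entries. So $P$ is a polynomial in the entries of $n\ell$ matrices of size $2\times 2$, and its degree is bounded in terms of the formula alone. Lemma~\ref{lem:linear} gives a constant $D$, a morphism $\rho$ on $\Theta^*$ and vectors $\alpha,\beta$ such that a code $w$ satisfies all these disequalities iff $\alpha\rho(w)\beta\neq0$. The outputs are invertible, so $\rho$ takes its values in $\mathrm{GL}_D(\Q)$. By Lemma~\ref{lem:test}, if some word of $L(G)$ satisfies the disequalities, then some word of $T$ does.

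It remains to test each $w\in T$. From its SLP we obtain SLPs for the $v_{i,j}$ by substitution, for their inverses by reversing the rules and inverting the letters, and hence for every $g^{-1}g'$. Lohrey~\cite{Loh06} proved that one can decide in polynomial time whether the word generated by an SLP represents the identity of the free group of rank two. Through the embedding of Section~\ref{sec:groups}, this decides each disequality, and the upper bound follows.

Non-emptiness of visibly pushdown automata is expressed by a fixed formula, and it is \textsc{PTime}-hard~\cite{Lan11}.\qed
\end{proof}

\begin{corollary}[of Theorems~\ref{thm:vptexpress} and~\ref{thm:vpt}]
For fixed $k$, $k$-valuedness of VPTs is decidable in \textsc{PTime}, even with outputs in a free group. The horizontal and matched twinning properties of functional VPTs, and hence the two corresponding streamability problems, are decidable in \textsc{PTime}.
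\end{corollary}

\section{Extensions and Future Work}

Lemmas~\ref{lem:short} and~\ref{lem:slp} also apply when the dimension and the number of counters are part of the input. Given a $\Q$-weighted automaton and a system of linear inequalities on Parikh vectors, it is \textsc{NP}-complete to decide whether some word with nonzero value satisfies the system. For the upper bound, turn the system into the condition $z=0$ with an end marker and slack letters, as in Lemma~\ref{lem:graph}. The two lemmas then give an SLP of polynomial size, which we evaluate modulo a guessed prime as in the proof of Theorem~\ref{thm:main}. Integer programming gives the lower bound.

Some questions remain. We have added disequality of delays to $\PL{Trans}$ at no cost, but we have not decided whether $\PL{Trans}$ itself can express it, which is the question asked in~\cite{FMR18}. Theorem~\ref{thm:vpt} does not cover linear or non-prefix constraints, and the degree of its polynomial grows quickly with the formula. It would be interesting to determine the combined complexity of $\PL{VPT}$, and to extend Lemmas~\ref{lem:short} and~\ref{lem:slp} to trees.

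\end{document}
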